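# Planar clock models with few states have an intermediate phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar $q$-state clock model is predicted to have, for every $q\ge5$, an interval of temperatures with neither long-range order nor exponential decay of correlations. Fröhlich and Spencer proved this for $q$ sufficiently large. We prove it on the triangular and hexagonal lattices for all $q\ge 6$ with the Villain interaction, and for all $q\ge7$ with the cosine interaction.

The proof extends the red/blue duality found by Glazman and Manolescu for Lipschitz functions to models with vortices and unbounded gradients. The obstructions to two different spin reflections are placed in the two colours of a single site percolation. This percolation satisfies a conditional FKG inequality, and so has no infinite cluster.

## 1 Introduction

Clock models are the simplest discretisations of the XY model: each spin points to one of $q$ equally spaced directions. They are disordered at high temperature and ordered at low temperature. Since the works [JKKN, EPS], a third phase is expected between these two as soon as $q\ge5$. In that phase the spins behave at large scales as if they were continuous.

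Our aim is to establish the third phase for values of $q$ close to the predicted threshold. The phase is then narrow, so one needs nearly sharp conditions both for the absence of order and for slow decay.

The starting point is an idea of Glazman and Manolescu [GM]. They encode a Lipschitz function on the triangular lattice by a red and a blue spin configuration whose domain walls never meet, so that the walls of one colour create paths for the other. Planarity and the FKG inequality then exclude order. In a clock model, level lines merge and end at vortices, and this encoding is not available. We show that the exclusion between the two colours nevertheless survives at the level of cluster representations.

### 1.1 Clock models

Let $G$ be the triangular lattice $\mathbb T$ or its dual, the hexagonal lattice $\mathbb H$, and fix a vertex $o$. Let $S$ be $\mathbb Z$ or $\mathbb Z_q$ with $q\ge3$, and let $w:S\to(0,\infty)$ be even and summable. For a finite set of vertices $\Lambda$, define a probability measure on functions $h:V(G)\to S$ vanishing outside $\Lambda$ by
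$$\mu_\Lambda(h)\propto\prod_{uv\in E(G):\ \{u,v\}\cap\Lambda\ne\emptyset}w(h_u-h_v).$$

The *clock model* at inverse temperature $\beta$ corresponds to $S=\mathbb Z_q$ and $w(k)=f(2\pi k/q)$, where
$$f(\theta)=e^{\beta\cos\theta}\quad\text{(cosine)}\qquad\text{or}\qquad f(\theta)=\sum_{j\in\mathbb Z}e^{-\beta(\theta+2\pi j)^2/2}\quad\text{(Villain)}.$$
Its spins are the angles $\theta_v=2\pi h_v/q$. As $\Lambda$ increases to the whole lattice, $\mu_\Lambda$ converges to a measure $\mu$ (Proposition 3.2). The *magnetisation* is $m(\beta)=\mu[\cos\theta_o]$.

Define $\beta^-$ and $\beta^+$ as follows.

| Interaction | Lattice | $\beta^-$ | $\beta^+$ |
|---|---|---|---|
| Villain | $\mathbb T$ | $0.552$ | $0.0175\,q^2$ |
| Villain | $\mathbb H$ | $1.443$ | $0.0459\,q^2$ |
| cosine | $\mathbb T$ | $0.89$ | $0.346/(1-\cos\frac{2\pi}q)$ |
| cosine | $\mathbb H$ | $2.1$ | $0.906/(1-\cos\frac{2\pi}q)$ |

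**Theorem 1.1 (Intermediate phase).** *In each of the four cases:*

*(i) if $\beta\le\beta^+$, then $m(\beta)=0$ and $\mu[\cos(\theta_o-\theta_v)]\to0$ as $d(o,v)\to\infty$;*

*(ii) if $\beta\ge\beta^-$, then*
$$\sum_{v:\,d(o,v)=n}\mu[\cos(\theta_o-\theta_v)]\ge1\qquad\text{for all }n\ge1.\tag{1.1}$$

*Moreover, $\beta^-<\beta^+$ for all $q\ge6$ in the Villain case, and for all $q\ge7$ in the cosine case.*

These models therefore have two distinct transitions: the susceptibility diverges strictly before the magnetisation appears. For example, the six-state Villain model on $\mathbb H$ is in the intermediate phase for all $\beta\in[1.443,1.652]$.

**Corollary 1.2.** *On $\mathbb Z^2$, the clock model has zero magnetisation and infinite susceptibility on a non-trivial interval of $\beta$, for all $q\ge10$ (Villain) and all $q\ge11$ (cosine).*

The intermediate phase was first constructed by Fröhlich and Spencer [FS], by a multiscale expansion that requires $q$ to be large. We know of no explicit threshold in the literature. For the Villain interaction, one can obtain $q\ge8$ on $\mathbb T$ and $\mathbb H$ by inserting the delocalisation results of [Lam, AHPS] into the comparison argument of [EPS]. That argument uses the Gaussian structure of the interaction, and does not cover the cosine model.

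Theorem 1.1 leaves open the value $q=5$, as well as $q=6$ for the cosine interaction. Unlike [FS], it gives no rate of decay in (i).

### 1.2 A criterion for the absence of order

We call the following weights *basic*:

- the cosine weight on $\mathbb Z_q$;
- the Gaussian weight $w(k)=e^{-\lambda k^2}$ on $\mathbb Z$;
- the Bessel weight $w(k)=I_k(\beta)$ on $\mathbb Z$.

Set $x_{\mathbb T}=1/\sqrt2$ and $x_{\mathbb H}=0.404$.

**Theorem 1.3.** *Let $w$ be a basic weight such that*
$$w(k+1)\,w(k-1)\ge x_G^2\,w(k)^2\qquad\text{for all }k\in S.\tag{1.2}$$

*(i) If $S=\mathbb Z_q$, then $h_o$ is uniformly distributed under $\mu$.*

*(ii) If $S=\mathbb Z$, then $\mu_\Lambda[h_o^2]\to\infty$ and $\mu_\Lambda[e^{ith_o}]\to0$ for every $t\notin2\pi\mathbb Z$, as $\Lambda$ increases to $V(G)$.*

The closest results concern height functions. Glazman and Lammers [GL] extended [GM] to Lipschitz functions on $\mathbb T$ with edge-weight in $[1/\sqrt2,1]$. They use a site percolation on upward triangles, which they attribute to Harel and Spinka, and we use the same geometry. Lammers [Lam] proved delocalisation on cubic lattices for log-concave weights with $w(1)\ge w(0)/2$. Our non-coexistence argument follows Glazman, Harel and Zelesko [GHZ].

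The new ingredient is the colouring of Section 2. It needs no Lipschitz constraint, no height function, and no FKG inequality for $\mu_\Lambda$ itself.

### 1.3 Relation between clock models and height functions

Up to a constant factor, the Fourier coefficients of $f$ are $I_k(\beta)$ in the cosine case and $e^{-k^2/(2\beta)}$ in the Villain case. The *dual height function* is the $\mathbb Z$-valued model with this weight on the dual lattice $G^*$.

**Proposition 1.4.** *(i) The magnetisation of the Villain clock model satisfies $0\le m(\beta)\le\mu_\Lambda^{\lambda}[\cos(2\pi h_o/q)]$ for every $\Lambda$. Here $\mu^\lambda_\Lambda$ is the Gaussian model on $G$ with $\lambda=2\pi^2\beta/q^2$.*

*(ii) For either interaction, if the variance of the dual height function diverges, then (1.1) holds.*

Point (i) goes back to [EPS], and point (ii) is essentially contained in [AHPS, vEL1, vEL2]. Proofs are included in Section 4.2.

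**Proof of Theorem 1.1 (assuming Theorem 1.3 and Proposition 1.4).** Put $\lambda_G=-\log x_G$, so that $\lambda_{\mathbb T}=0.34657\ldots$ and $\lambda_{\mathbb H}=0.90634\ldots$. A Gaussian weight satisfies (1.2) exactly when $\lambda\le\lambda_G$.

*(i)* In the Villain case, Proposition 1.4 (i) and Theorem 1.3 (ii) give $m(\beta)=0$ whenever $\beta\le q^2\lambda_G/(2\pi^2)$. For the cosine weight,
$$\frac{w(k+1)w(k-1)}{w(k)^2}=\exp\Big[-2\beta\Big(1-\cos\frac{2\pi}q\Big)\cos\frac{2\pi k}q\Big],$$
so Theorem 1.3 (i) gives $m(\beta)=0$ whenever $\beta(1-\cos\frac{2\pi}q)\le\lambda_G$. Both conditions hold for $\beta\le\beta^+$. The two-point function then tends to $0$ because $\mu$ is mixing (Proposition 3.2).

*(ii)* It suffices to check (1.2) for the dual height function. In the Villain case the condition reads $\beta\ge1/(2\lambda_{G^*})$, which holds for $\beta\ge\beta^-$. In the cosine case we use the Turán inequalities [TN]:
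$$\frac k{k+1}\,I_k(\beta)^2\le I_{k+1}(\beta)\,I_{k-1}(\beta)\le I_k(\beta)^2\qquad(k\ge0).\tag{1.3}$$
They give (1.2) for $k\neq0$. For $k=0$ we need $I_1(\beta)/I_0(\beta)\ge x_{G^*}$. This ratio increases with $\beta$, and equals $0.406\ldots$ at $\beta=0.89$ and $0.713\ldots$ at $\beta=2.1$.

Finally, $\beta^+$ increases with $q$. Its two Villain values at $q=6$ are $0.63$ and $1.652\ldots$, and its two cosine values at $q=7$ are $0.918\ldots$ and $2.406\ldots$. Each exceeds the corresponding $\beta^-$. ∎

**Structure of the paper.** Section 2 constructs the red/blue colouring in finite volume. Section 3 passes to infinite volume and shows that neither colour percolates. Section 4 deduces Theorem 1.3, Proposition 1.4 and Corollary 1.2.

**Notation.** We write $d$ for the graph distance. On $\mathbb Z$, $\operatorname{sgn}$ is the usual sign, with $\operatorname{sgn}0=0$. On $\mathbb Z_q$, $\operatorname{sgn}k$ is the sign of $\sin(2\pi k/q)$. In both cases, $\operatorname{sgn}k=0$ if and only if $k=-k$.

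Let $R(k)=1-k$ be the reflection about $1/2$. The side of its axis that contains $0$ is
$$S^-=\{k\le0\}\subset\mathbb Z\qquad\text{or}\qquad S^-=\{0,-1,\dots,1-\lfloor q/2\rfloor\}\subset\mathbb Z_q.$$
The other side is $S^+=R(S^-)$. The remaining set $S^0$ consists of the fixed point of $R$ if $q$ is odd, and is empty otherwise. Every non-zero element of $S^-$ has sign $-1$, and every element of sign $+1$ lies in $S^+$.

## 2 Red or blue

Throughout this section, $w$ is a basic weight satisfying (1.2), and $x=x_G$.

### 2.1 Cells

If $G=\mathbb T$, call every vertex a *terminal* and every upward triangle a *cell*. If $G=\mathbb H$, call the vertices in the bipartite class of $o$ terminals and the others *centres*. A cell then consists of the three neighbours of a centre.

In both cases each terminal belongs to three cells. Declaring two cells adjacent when they share a terminal turns the set of cells into a triangular lattice $\mathbb L$.

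On $\mathbb H$, we assume in this section that $\Lambda$ contains all centres adjacent to its terminals. The law of $h$ on the terminals is then proportional to a product over cells of
$$W(h_1,h_2,h_3)=\begin{cases}w(h_1-h_2)\,w(h_2-h_3)\,w(h_3-h_1)&\text{on }\mathbb T,\\[2pt] \sum_{c\in S}w(h_1-c)\,w(h_2-c)\,w(h_3-c)&\text{on }\mathbb H.\end{cases}$$
The function $W$ is symmetric. It is also invariant under applying $R$, or $k\mapsto-k$, to all three arguments.

Condition (1.2) enters the proof only through the next lemma.

**Lemma 2.1.** *For all $a,b\in S$, we have $W(1,a,b)+W(-1,a,b)\ge W(0,a,b)$.*

**Proof.** On $\mathbb T$, (1.2) gives $W(1,a,b)\,W(-1,a,b)\ge x^4W(0,a,b)^2$. The sum is therefore at least $2x^2W(0,a,b)=W(0,a,b)$.

On $\mathbb H$, normalise $w(0)=1$ and put $r=w(1)\in[x,1]$. The difference of the two sides is $\sum_cA(c)B(c)$, where
$$A(c)=w(a-c)\,w(b-c),\qquad B(c)=w(c+1)+w(c-1)-w(c).$$
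Since $w$ decreases with the distance to $0$, we have $B(c)\ge0$ for $c\ne0$. Moreover $B(0)=2r-1$ and $B(\pm1)\ge1-r$. By (1.2), $A(1)+A(-1)\ge2x^2A(0)$. Hence
$$\frac1{A(0)}\sum_cA(c)B(c)\ \ge\ 2r-1+2x^2(1-r)\ \ge\ 2x-1+2x^2(1-x).$$
At $x=0.404$ the last expression equals $0.0025\ldots>0$. ∎

### 2.2 Cluster representation

We embed an Ising model using the reflection $R$, as in Wolff's algorithm [Wol]. For $a,b\in S^-\cup S^0$, let
$$J(a,b)=\tfrac12\log\frac{w(a-b)}{w(a-R(b))}.$$
This vanishes if $a$ or $b$ lies in $S^0$. Furthermore,
$$0\le J(0,b)\le J(a,b)\qquad\text{for }a,b\in S^-.\tag{2.1}$$
Indeed, on $\mathbb Z$ the function $V=-\log w$ is even and convex, by (1.3) in the Bessel case. Thus $2J(-i,-j)=V(i+j+1)-V(i-j)$ is non-negative at $i=0$ and non-decreasing in $i$. For the cosine weight,
$$J(a,b)=\beta\sin\frac{\pi(1-2a)}q\,\sin\frac{\pi(1-2b)}q,$$
with $1-2a$ and $1-2b$ in $[1,q-1]$, and (2.1) follows.

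Let $\hat h_v$ be the element of $\{h_v,R(h_v)\}$ that lies in $S^-\cup S^0$. Set $\eta_v=\pm1$ if $h_v\in S^\pm$, and let $\eta_v$ be an independent uniform sign if $h_v\in S^0$.

Given $\hat h$ on the terminals, the weight of a cell is a function of $(\eta_1,\eta_2,\eta_3)$ that is invariant under a global flip. Write $W_0$ for its value when the three signs agree, and $W_i$ for its value when $\eta_i$ differs from the other two.

**Lemma 2.2.** *For any labelling of the terminals of a cell:*

*(i) $W_0+W_1\ge W_2+W_3$;*

*(ii) if $\hat h_1=0$ and $\hat h_2\in S^-$, then $W_1\ge W_2$.*

**Proof.** On $\mathbb T$, put $t_{ij}=e^{-2J(\hat h_i,\hat h_j)}\le1$. Then $(W_0,W_1,W_2,W_3)$ is proportional to $(1,\,t_{12}t_{13},\,t_{12}t_{23},\,t_{13}t_{23})$. Point (i) follows from $(1-t_{12})(1-t_{13})\ge0$. Point (ii) follows from $t_{13}\ge t_{23}$, a consequence of (2.1).

On $\mathbb H$, group the values of the centre into orbits $\{c,R(c)\}$ with $c\in S^-\cup S^0$. Each orbit contributes a positive multiple of $\cosh(K_1\eta_1+K_2\eta_2+K_3\eta_3)$, where $K_i=J(\hat h_i,c)\ge0$. For this function,
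$$W_0+W_1-W_2-W_3=4\cosh K_1\sinh K_2\sinh K_3\ge0.$$
In case (ii) we have $K_2\ge K_1$ by (2.1), so $\cosh(K_3+K_2-K_1)\ge\cosh(K_3-K_2+K_1)$. Summing over the orbits proves both points. ∎

Let $M=\min(W_1,W_2,W_3)$. With the convention $\{i,j,k\}=\{1,2,3\}$, the weight of the cell equals
$$M+\sum_{i=1}^3(W_i-M)\,\mathbf 1_{\{\eta_j=\eta_k\}}+(W_0-W_1-W_2-W_3+2M)\,\mathbf 1_{\{\eta_1=\eta_2=\eta_3\}}.\tag{2.2}$$
All coefficients are non-negative by Lemma 2.2 (i). Taking the constant term as large as possible is what makes the representation efficient.

Given the spins, select in each cell, independently, one term of (2.2) with probability proportional to its value. The constant term creates nothing. Any other term creates a *link* between the terminals appearing in its indicator.

By the Edwards–Sokal argument, given $\hat h$ and the links, $\eta$ is constant on each cluster of linked terminals. It equals $-1$ on clusters that leave $\Lambda$, and is uniform and independent on the others.

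A terminal with value in $S^0$ is never linked. Indeed, if it is terminal $1$, then $W_0=W_1\ge W_2=W_3$, and all terms involving $\eta_1$ vanish.

Call a link *red* if its terminals take values in $S^-$. Only red links can join a terminal to the boundary. Let $\ell(h)$ be the probability that a cell with values $h=(h_1,h_2,h_3)$ carries a red link.

**Lemma 2.3.** *(i) If fewer than two of the values lie in $S^-$, then $\ell(h)=0$.*

*(ii) If $a\in S^-$ and $b\in S^+$, or if $a=b=0$, then*
$$\ell(0,a,b)=\Big(1-\frac{W(1,a,b)}{W(0,a,b)}\Big)_+.$$

*(iii) If $b\in S^+$, then $\ell(0,0,b)=0$.*

**Proof.** Point (i) is immediate. If $a=b=0$, then $W_1=W_2=W_3=W(1,0,0)$ and $\ell=1-M/W_0$, as claimed.

Let $a\in S^-$ and $b\in S^+$. Then $W(0,a,b)=W_3$, $W(1,a,b)=W_2$ and $\ell=1-M/W_3$. Lemma 2.2 (ii) gives $M=\min(W_2,W_3)$, which proves (ii). If also $a=0$, the same lemma applied to terminals $2$ and $3$ gives $W_2\ge W_3$, which proves (iii). ∎

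### 2.3 The colouring and its FKG inequality

For a cell with values $h$, put $\Sigma(h)=\operatorname{sgn}h_1+\operatorname{sgn}h_2+\operatorname{sgn}h_3$ and
$$p(h)=\begin{cases}1&\text{if }\Sigma(h)<0,\\ \frac12\big(1+\ell(h)-\ell(-h)\big)&\text{if }\Sigma(h)=0,\\ 0&\text{if }\Sigma(h)>0.\end{cases}$$
Then $p(h)+p(-h)=1$. Attach to each cell an independent uniform variable $U\in[0,1]$. Colour the cell *red* if $U\le p(h)$, and *blue* otherwise.

By symmetry, $\ell(-h)$ is the probability of the analogous link for the reflection about $-1/2$. The next proposition says that the two kinds of links fit into complementary sets of cells. It replaces the disjointness of red and blue loops in [GM].

**Proposition 2.4 (Red/blue exclusion).** *For all $h\in S^3$, we have $\ell(h)\le p(h)$. Consequently, links and colours may be coupled so that every cell with a red link is red.*

**Proof.** There is nothing to prove if $\Sigma(h)<0$. If $\Sigma(h)>0$ and two values lie in $S^-$, then both are $0$ and the third lies in $S^+$. So $\ell(h)=0$ whenever $\Sigma(h)>0$, by Lemma 2.3 (i) and (iii).

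Suppose that $\Sigma(h)=0$. We must show that $\ell(h)+\ell(-h)\le1$, and may assume that both terms are positive. Two values of $h$ then lie in $S^-$, and they cannot both have sign $-1$. Up to relabelling, $h=(0,a,b)$ with $a\in S^-$ and $\operatorname{sgn}b=-\operatorname{sgn}a$.

If $a\ne0$, then $b\in S^+$. If $a=0$, then $b=0$, because the only other possibility, $b=q/2\in S^+$, gives $\ell(h)=0$. In either case Lemma 2.3 (ii) applies to $h$.

The same reasoning applies to $-h$, which has the same zero coordinates. Therefore
$$\ell(h)+\ell(-h)=2-\frac{W(1,a,b)+W(-1,a,b)}{W(0,a,b)}\le1,$$
by Lemma 2.1. ∎

Let $\mathcal F$ be the $\sigma$-algebra generated by the sets $\{h_v,-h_v\}$ for $v\in\Lambda$, centres included.

**Proposition 2.5 (Conditional FKG).** *Under $\mu_\Lambda(\,\cdot\mid\mathcal F)$, the set of blue cells is positively associated, and the law of the colouring is invariant under exchanging the colours.*

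**Proof.** Given $\mathcal F$, the configuration is determined by its non-zero signs. Since $w$ decreases with the distance to $0$, we have $w(a-b)\ge w(a+b)$ whenever $\operatorname{sgn}a=\operatorname{sgn}b=1$. A vertex of sign $0$ satisfies $h_v=-h_v$ and exerts no field. The non-zero signs thus form a ferromagnetic Ising model without external field, which is positively associated and flip-invariant.

Changing a sign from $-1$ to $+1$ increases $\Sigma$ by $2$ in the cells containing it, so it cannot increase $p$. The blue set is therefore an increasing function of the signs and of the independent variables $U$. This proves positive association. The colour symmetry follows from $p(-h)=1-p(h)$. ∎

## 3 Infinite-volume measure

### 3.1 Ginibre inequality

A *phase* is a finite sum $\varphi(h)=\sum_vy_vh_v$, with $y_v\in\mathbb R$ if $S=\mathbb Z$, and $y_v\in\frac{2\pi}q\mathbb Z$ if $S=\mathbb Z_q$.

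**Lemma 3.1.** *For the basic weights and for the Villain clock weight, any two phases satisfy*
$$\mu_\Lambda[\cos\varphi\,\cos\varphi']\ge\mu_\Lambda[\cos\varphi]\,\mu_\Lambda[\cos\varphi'].\tag{3.1}$$
*This holds on any infinite, connected, locally finite graph.*

These inequalities are known; see [Gin, FP, RS, vEL2]. We recall the short proofs.

**Proof.** For the cosine weight, this is Ginibre's inequality [Gin]. For the other weights, orient the set $E$ of edges that meet $\Lambda$, and let $L_0=\{\nabla h:h\in\mathbb Z^\Lambda\}\subset\mathbb Z^E$.

*Gaussian and Villain weights.* Let $L\subset\mathbb R^E$ be any lattice, and let $a,a'\in L$ be independent with law proportional to $e^{-\lambda|a|^2}$. Given their common class modulo $2L$, the vectors $u=a+a'$ and $v=a-a'$ are independent and identically distributed. Also,
$$\cos\langle y,a\rangle-\cos\langle y,a'\rangle=-2\sin\tfrac{\langle y,u\rangle}2\,\sin\tfrac{\langle y,v\rangle}2.$$
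The covariance of $\cos\langle y,a\rangle$ and $\cos\langle z,a\rangle$ is thus a positive combination of squares.

The choice $L=L_0$ gives the Gaussian model. For $L=L_0+q\mathbb Z^E$ and $\lambda=2\pi^2\beta/q^2$, the reduction of $a$ modulo $q$ is the gradient of a Villain clock configuration. In both cases each phase can be written as $\langle y,a\rangle$ modulo $2\pi$, by summing $a$ along paths to the boundary.

*Bessel weight.* Let $K\subset(\mathbb R/2\pi\mathbb Z)^E$ be the annihilator of $L_0$. It is a torus, since $\mathbb Z^E/L_0$ is torsion-free. Fourier expansion gives $\mu_\Lambda[\cos\langle y,\nabla h\rangle]=Z(y)/Z(0)$, where
$$Z(y)=\int_K\exp\Big(\beta\sum_e\cos(\alpha_e+y_e)\Big)\,d\alpha.$$
In the product $Z(y)Z(z)$, substitute $(\alpha,\alpha')=(u+v,u-v)$, which preserves the Haar measure. Expanding the exponential yields
$$Z(y)Z(z)=\sum_{n\in\mathbb Z_{\ge0}^E}c_n\,F_n\big(\tfrac{y+z}2\big)F_n\big(\tfrac{y-z}2\big),\qquad F_n(t)=\int_K\prod_e\cos^{n_e}(u_e+t_e)\,du,$$
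with $c_n\ge0$. In particular $\sum_nc_nF_n(t)^2=Z(2t)Z(0)$. It follows that $2Z(y)Z(z)\le Z(0)\big(Z(y+z)+Z(y-z)\big)$, which is (3.1). ∎

By Bochner's theorem, a real positive-definite function is a positive mixture of cosines. Hence (3.1) has the following consequence, which also holds for the Gaussian measure on any lattice $L$.

**(M)** *Reweighting by a non-negative positive-definite function increases the expectation of every $\cos\varphi$. In particular, so does conditioning on a subgroup.*

### 3.2 Existence and mixing

**Proposition 3.2.** *Let $w$ be as in Lemma 3.1. If $S=\mathbb Z$, assume that the laws of $h_o$ under the measures $\mu_\Lambda$ are tight. Then $\mu_\Lambda$ converges to a Gibbs measure $\mu$. This measure is invariant under $h\mapsto-h$ and under the automorphisms of $G$, and is mixing under translations.*

**Proof.** By (M), $\mu_\Lambda[e^{i\varphi}]=\mu_\Lambda[\cos\varphi]$ decreases in $\Lambda$. This gives convergence to a limit that does not depend on the exhaustion, and hence the invariances. The Gibbs property passes to the limit.

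Let $\varphi,\varphi'$ be phases supported in $\Lambda$, and let $\tau$ be a translation with $d(\Lambda,\tau\Lambda)>1$. For both choices of sign,
$$\mu[\cos(\varphi\pm\tau\varphi')]\le\mu_{\Lambda\cup\tau\Lambda}[\cos(\varphi\pm\tau\varphi')]=\mu_\Lambda[\cos\varphi]\,\mu_\Lambda[\cos\varphi'].$$
By (3.1), the average of the two left-hand sides is at least $\mu[\cos\varphi]\,\mu[\cos\varphi']$. Since $\Lambda$ is arbitrary, both converge to this product as $\tau\to\infty$. Characteristic functions therefore factorise asymptotically, which implies mixing. ∎

### 3.3 Neither colour percolates

**Proposition 3.3.** *Let $w$ be a basic weight satisfying (1.2), and suppose that the measure $\mu$ of Proposition 3.2 exists. Then almost surely the colouring of $\mathbb L$ has no infinite monochromatic cluster.*

**Proof.** The colouring is ergodic and colour-symmetric. Suppose, for a contradiction, that both colours percolate almost surely.

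*Step 1: uniqueness.* Fix a finite set $A$ of terminals, and replace by $1$ every value in $A$ whose sign is not $+1$. Cells with no modified terminal keep their colour. In all other cells $\Sigma$ increases strictly. So blue cells remain blue, and the cells contained in $A$ become blue. Since $w>0$, this operation maps events of positive probability to events of positive probability.

We may thus merge any finite number of infinite blue clusters, and the argument of Burton and Keane [BK] applies. A finite number of clusters larger than one contradicts ergodicity. An infinite number produces a cluster with at least three ends, which translation invariance forbids. Hence there is exactly one infinite cluster of each colour.

*Step 2: four arms.* Let $B_n$ be the ball of radius $n$ in $\mathbb L$, with boundary cycle $\partial B_n$. For $N>n$, a *crossing* is a path from $\partial B_n$ to $\partial B_N$ that meets $B_n$ only in its first cell.

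Set $\delta=1/8$ and $\varepsilon=\delta(\delta/2)^3$. Choose $n$ so that $B_n$ meets the infinite blue cluster with probability greater than $1-\varepsilon/2$, and fix $N>n$. For $I\subset\partial B_n$, define
$$\pi(I)=\mu_\Lambda(\text{no blue crossing starts in }I\mid\mathcal F).$$
For large $\Lambda$, Markov's inequality shows that $\pi(\partial B_n)\le\varepsilon$ with probability at least $1/2$. We work on this event. By Proposition 2.5,
$$\pi(I\cup I')\ge\pi(I)\,\pi(I')\qquad\text{and}\qquad\pi(\{g\})\ge\tfrac12\ \text{ for every cell }g.$$

Starting from a fixed cell, let $I_1$ be the shortest arc of $\partial B_n$ with $\pi(I_1)\le\delta$. Then $\pi(I_1)\ge\delta/2$, so the remaining arc has $\pi\le\varepsilon/(\delta/2)$. Repeating this twice splits $\partial B_n$ into consecutive $\mathcal F$-measurable arcs $I_1,\dots,I_4$, each with $\pi(I_j)\le\delta$.

By the conditional colour symmetry, the same bounds hold for red crossings. So with conditional probability at least $1-4\delta=1/2$, there are blue crossings from $I_1$ and $I_3$ and red crossings from $I_2$ and $I_4$.

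Thus four crossings of alternating colours exist with $\mu_\Lambda$-probability at least $1/4$. This event is local, so the bound holds under $\mu$. Letting $N\to\infty$, we obtain with probability at least $1/4$ four infinite paths of alternating colours leaving $B_n$.

By Step 1, the two blue paths are connected. They then yield a bi-infinite blue path that separates the tails of the two red paths. This contradicts the uniqueness of the infinite red cluster. ∎

## 4 Conclusions

### 4.1 Proof of Theorem 1.3

Suppose first that $\mu$ exists, and sample the links of Section 2.2 under $\mu_\Lambda$. If the cluster of $o$ stays in $\Lambda$, then the values $h_o$ and $1-h_o$ are conditionally equally likely. Otherwise all links of that cluster are red. Proposition 2.4 then gives a path of red cells from $o$ to the complement of $\Lambda$.

For fixed $N$ and large $\Lambda$, it follows that
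$$|\mu_\Lambda(h_o=k)-\mu_\Lambda(h_o=1-k)|\le\mu_\Lambda(\text{a red path joins a cell containing }o\text{ to }\partial B_N).$$
Let $\Lambda$ increase to $V(G)$, and then let $N\to\infty$. Proposition 3.3 and the symmetry $h\mapsto-h$ give
$$\mu(h_o=k)=\mu(h_o=1-k)=\mu(h_o=k-1)\qquad\text{for all }k\in S.\tag{4.1}$$
This proves (i).

Now let $S=\mathbb Z$, and write $P_\Lambda(k)=\mu_\Lambda(h_o=k)$. This sequence is even and log-concave [She]. To see log-concavity, note that $\prod w(h_u-h_v)$ is log-supermodular. Apply the four functions theorem [AD] to the configurations with boundary value $1$ and $h_o=k$, and those with boundary value $0$ and $h_o=k+1$. The result is $P_\Lambda(k-1)P_\Lambda(k+1)\le P_\Lambda(k)^2$.

By (M), $P_\Lambda(0)$ decreases in $\Lambda$. If its limit were positive, log-concavity would give uniform exponential tails. Then $\mu$ would exist and satisfy (4.1), which is impossible on $\mathbb Z$.

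Hence $\max_kP_\Lambda(k)=P_\Lambda(0)\to0$, and the variance diverges. Finally,
$$|1-e^{it}|\cdot\big|\mu_\Lambda[e^{ith_o}]\big|\le\sum_k|P_\Lambda(k+1)-P_\Lambda(k)|=2P_\Lambda(0)\to0.\qquad∎$$

### 4.2 Proof of Proposition 1.4

*(i)* In the proof of Lemma 3.1, the Gaussian model is obtained from the Villain clock model by conditioning on the subgroup $L_0\subset L_0+q\mathbb Z^E$. The upper bound follows from (M) and from the monotonicity in $\Lambda$. The lower bound holds because $w$ has non-negative Fourier coefficients.

*(ii)* For a finite subgraph $D$ of $G$, let $\langle\cdot\rangle_D$ be the measure on continuous angles with density proportional to $\prod_{uv\in E(D)}f(\theta_u-\theta_v)$. Set $g(u,v)=\sup_D\langle\cos(\theta_u-\theta_v)\rangle_D$. We use two classical inequalities.

- By Ginibre's inequality, restricting the angles to $\frac{2\pi}q\mathbb Z$ and fixing the boundary spins increases correlations. Hence $g(u,v)\le\mu[\cos(\theta_u-\theta_v)]$.
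- By the Lieb–Rivasseau inequality [Lie, Riv], $g(u,v)\le\sum_{z:\,d(u,z)=n}g(u,z)\,g(z,v)$ whenever $d(u,v)>n$.

Both hold for the cosine interaction on arbitrary graphs. They extend to the Villain interaction by replacing each edge with a path of $N$ cosine edges of coupling $N\beta$ and letting $N\to\infty$; see [AHPS].

If (1.1) fails for some $n$, then $g$ decays exponentially. We show that the dual height function then has bounded variance.

Let $\Lambda\subset V(G^*)$ be finite and connected with connected complement, and let $o^*\in\Lambda$. Let $D$ consist of the edges of $G$ that border a face in $\Lambda$. The height increments $(a_e)_{e\in E(D)}$ range over the divergence-free integer flows on $D$.

Write $\theta_e$ for the increment of $\theta$ along $e$, and let $\psi=f'/f$, a bounded odd function. Fourier expansion gives, for distinct edges $e,e'$,
$$\mathbb E[a_ea_{e'}]=-\langle\psi(\theta_e)\,\psi(\theta_{e'})\rangle_D.$$

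Since $f$ decreases on $[0,\pi]$, the signs of the angles given their absolute values form a ferromagnetic Ising model. Consider its Fortuin–Kasteleyn clusters, and let $P_{uv}$ be the probability that $u$ and $v$ are connected. If no endpoint of $e$ is connected to an endpoint of $e'$, then flipping the clusters of the endpoints of $e$ changes the sign of $\psi(\theta_e)\psi(\theta_{e'})$. Therefore
$$|\mathbb E[a_ea_{e'}]|\le\|\psi\|_\infty^2\sum_{u\in e,\,v\in e'}P_{uv}.$$
Each angle is uniform, so $|\sin\theta_u|<t$ has probability at most $t$. Consequently,
$$\tfrac12g(u,v)\ge\langle\sin\theta_u\sin\theta_v\rangle_D=\big\langle|\sin\theta_u\sin\theta_v|\,\mathbf 1_{\{u\leftrightarrow v\}}\big\rangle_D\ge t^2(P_{uv}-2t).$$
Taking $t=P_{uv}/4$ gives $P_{uv}^3\le16\,g(u,v)$. Thus $|\mathbb E[a_ea_{e'}]|\le Ce^{-c\,d(e,e')}$, uniformly in $\Lambda$.As in [vEL1], take a bi-infinite geodesic of $G^*$ through $o^*$. Let $\gamma$ and $\gamma'$ be the sets of edges of $D$ crossed by its two halves, each followed until it leaves $\Lambda$. With suitable orientations, $h_{o^*}=\sum_{e\in\gamma}a_e=\sum_{e'\in\gamma'}a_{e'}$. Hence
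$$\mathbb E[h_{o^*}^2]\le\sum_{e\in\gamma}\sum_{e'\in\gamma'}|\mathbb E[a_ea_{e'}]|\le C'\sum_{i,j\ge0}e^{-c'(i+j)},$$
which is bounded independently of $\Lambda$. ∎

### 4.3 Proof of Corollary 1.2

Realise $\mathbb H\subset\mathbb Z^2\subset\mathbb T$ as graphs on the same vertex set. Both clock weights are positive-definite. By (M), adding edges therefore increases the magnetisation and the two-point function.

The magnetisation on $\mathbb Z^2$ thus vanishes for $\beta\le\beta^+(\mathbb T)$, and the susceptibility is infinite for $\beta\ge\beta^-(\mathbb H)$. For the Villain interaction with $q\ge10$, both statements hold on $[1.443,1.75]$. For the cosine interaction with $q\ge11$, both hold on $[2.1,2.17]$. ∎
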